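\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gap}{\vspace{5pt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Uniform bounds for invariant curves\\ of expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every sufficiently high iterate of an expanding Thurston map has an invariant Jordan curve through its postcritical set. Bonk and Meyer asked whether the iterate can be bounded in terms of the degree, the number of postcritical points, and the combinatorial expansion factor. We show that it cannot, and we determine exactly which maps are responsible for the failure.
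\end{abstract}

\tableofcontents

\section{Introduction}

Identify the sphere $S^2$ with the quotient of the torus $\R^2/\Z^2$ by $x\mapsto -x$. For $j\geq 1$, the matrix $\left(\begin{smallmatrix}2&j\\0&2\end{smallmatrix}\right)$ induces a branched covering $g_j:S^2\to S^2$. It has degree four and four postcritical points, and its inverse branches shrink sets at an asymptotic rate that does not depend on $j$. Nevertheless, we will prove the following.

\begin{thm}\label{thm:torus}
The maps $g_j$ are expanding Thurston maps with combinatorial expansion factor $2$. If $g_j^n$ has an invariant Jordan curve containing the postcritical set, then $n\geq \log_2 j-2$. Such a curve exists for all $n\geq (1+o(1))\log_2 j$.
\end{thm}

The purpose of this paper is to explain this phenomenon for arbitrary expanding Thurston maps.

Recall that a \emph{Thurston map} is an orientation-preserving branched covering $f:S^2\to S^2$, of degree at least two, whose postcritical set $P=P_f$ is finite. Choose a Jordan curve $C\supset P$. The closures of the components of $S^2-f^{-n}(C)$ are the \emph{$n$-tiles}, and $f$ is \emph{expanding} if their maximal diameter tends to zero. Periodic critical points are allowed. We write $\EEE(d,p)$ for the set of expanding Thurston maps of degree $d$ with $p$ postcritical points, taken up to orientation-preserving topological conjugacy.
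\gap

\noindent{\bf Invariant curves.} By an \emph{invariant curve} of $f^n$ we mean a Jordan curve $C\supset P$ with $f^n(C)\subset C$. Such a curve presents $f^n$ by a subdivision rule with two tiles. Bonk and Meyer \cite[Theorem 15.1]{BM} proved that if $f$ is expanding, then all its high iterates have invariant curves. For rational maps this is due independently to Cannon, Floyd and Parry \cite{CFP}; see \cite{GHMZ} for maps whose Julia set is a carpet. So the numbers
\begin{align*}
n(f)&=\min\{n: f^n \mbox{ has an invariant curve}\},\\
N(f)&=\min\{N: f^n \mbox{ has an invariant curve for all } n\geq N\}
\end{align*}
are finite, and $n(f)\leq N(f)$.

The \emph{combinatorial expansion factor} $\Lambda_0(f)>1$ is the exponential growth rate of the number of $n$-tiles needed to join opposite sides of $C$. Among the open problems of \cite[Chapter 20]{BM} is the question of whether $N(f)$ is bounded in terms of natural data such as $\deg f$, $\#P_f$ and $\Lambda_0(f)$. Theorem \ref{thm:torus} shows that these data do not even bound $n(f)$.
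\gap

\noindent{\bf Resonance.} To an invariant multicurve $\Gamma$ of $f$ is attached its Thurston matrix $M$. If $f$ has hyperbolic orbifold, there is a preferred invariant multicurve $\Gamma_f$, Pilgrim's \emph{canonical obstruction}. If $\#P_f=3$ we put $\Gamma_f=\emptyset$. The remaining expanding maps are quotients of affine maps of the torus. For these we let $\Gamma_f$ consist of one curve in an eigendirection if the two eigenvalues coincide, and put $\Gamma_f=\emptyset$ otherwise.

\begin{defn}
An expanding Thurston map $f$ is \emph{resonant} if $1$ is an eigenvalue of the Thurston matrix of $\Gamma_f$.
\end{defn}

The eigenvalue need not be the leading one. A rational map is resonant only if it is a flexible Latt\`es map. Our main result is

\begin{thm}[Uniform bounds]\label{thm:main}
Let $d\geq 2$ and $p\geq 3$.
\begin{enumerate}
\item There is a number $N_0(d,p)$ such that $N(f)\leq N_0(d,p)$ for every nonresonant $f\in\EEE(d,p)$.
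\item If $f\in\EEE(d,p)$ is resonant, then $n(\cdot)$ is unbounded on the set of maps in $\EEE(d,p)$ having the same ramification portrait, the same combinatorial expansion factor and the same iterated monodromy group as $f$.
\end{enumerate}
\end{thm}

Resonance is not confined to quotients of torus maps; see \S\ref{sec:end} for an example with hyperbolic orbifold and no periodic critical points. Theorem \ref{thm:main} is deduced from the following two results.
\gap

\noindent{\bf Twisting.} Let $\Gamma$ be an invariant multicurve of a map $f$ of degree $d$. For $v\in\Z^\Gamma$ let $T^v$ be the corresponding product of Dehn twists. Let $E\subset\Q^\Gamma$ be the generalized eigenspace of $M$ for the eigenvalue $1$, and put
\[ L=\{v\in E: M^jv\in d!\,\Z^\Gamma \mbox{ for all } j\in\Z\}. \]
This is a lattice in $E$.

\begin{thm}[Twist families]\label{thm:twist}
Suppose $f$ is expanding and $\Gamma$ is invariant. For each $m\in L$ there is an expanding Thurston map $f_m$ isotopic to $f\circ T^m$ relative to $P$. It has the same ramification portrait, combinatorial expansion factor and iterated monodromy group as $f$, and
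\[ N(f_m)\leq (1+o(1))\,\frac{\log\|m\|}{\log\Lambda_0(f)}\qquad\mbox{as } \|m\|\to\infty. \]
\end{thm}

By Theorem \ref{thm:torus}, the constant in this estimate cannot be improved. When $\Gamma=\Gamma_f$ we call $\{f_m:m\in L\}$ the \emph{twist family} of $f$.
\gap

\noindent{\bf Finiteness.} Twisting is the only source of infinitely many expanding maps of bounded complexity, and it always drives $n(\cdot)$ to infinity.

\begin{thm}[Finiteness]\label{thm:finite}
Let $d\geq 2$ and $p\geq 3$.
\begin{enumerate}
\item The set $\EEE(d,p)$ is a union of finitely many twist families.
\item For each $n$, only finitely many $f\in\EEE(d,p)$ satisfy $n(f)\leq n$.
\end{enumerate}
\end{thm}

Thus a subset of $\EEE(d,p)$ admits a uniform bound if and only if it is finite. Theorems \ref{thm:twist} and \ref{thm:finite} also show that $\Lambda_0$ takes only finitely many values on $\EEE(d,p)$, and that only finitely many iterated monodromy groups occur there. Our argument does not give an explicit value for $N_0(d,p)$.
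\gap

\noindent{\bf Outline.} In \S\ref{sec:maps} we recall what we need about tiles, twists and decompositions. In \S\ref{sec:twist} we realize the twists $T^m$ by homeomorphisms that distort $n$-tiles only polynomially in $n$, and prove Theorem \ref{thm:twist}. Quotients of torus maps, including Theorem \ref{thm:torus}, are treated in \S\ref{sec:torus}. The two parts of Theorem \ref{thm:finite} are proved in \S\S\ref{sec:families} and \ref{sec:rigid}, and Theorem \ref{thm:main} in \S\ref{sec:end}.
\gap

\noindent{\bf Remark.} That twisting along an obstruction with eigenvalue $1$ can produce infinitely many combinatorial classes was shown by Pilgrim \cite{P2}; see also \cite[\S 9]{KPS}. The recovery of a map from its pieces up to twists is also his, and the linear equation for twists in \S\ref{sec:rigid} is of the kind used to decide combinatorial equivalence in \cite{SY,BD}. Sections \ref{sec:families} and \ref{sec:rigid} adapt these ideas to expanding maps and their iterates. A quotient of a Jordan block appears in \cite[Chapter 16]{BM} for another purpose. What we add is the control of expansion along a twist family, and the bounds on $n(f)$ and $N(f)$.

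\section{Thurston maps}\label{sec:maps}

All homeomorphisms and branched coverings preserve orientation.

\subsection{Covers of marked spheres}

A \emph{marked sphere} is a sphere $S$ with a finite set $Q$ of at least three points. We denote by $\Mod(S,Q)$ its pure mapping class group. A \emph{cover} $u:(S,Q)\to(S',Q')$ is a branched covering such that $Q'$ contains $u(Q)$ and the critical values. We write $u'\simeq u$ if $u'=u\circ k$ with $k$ isotopic to the identity relative to $Q$. Since isotopies lift, this relation is compatible with composition. Two self-covers are \emph{equivalent} if they are conjugate up to $\simeq$ by a homeomorphism of marked spheres. Self-covers of $(S,Q)$ are \emph{purely equivalent} if this homeomorphism can be chosen to fix $Q$ pointwise. An equivalence class of self-covers of $(S,Q)$ contains at most $(\#Q)!$ pure classes.

\begin{lemma}\label{lemma:covers}
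Fix the marked spheres involved, and a bound on the degree.
\begin{enumerate}
\item The covers $(S,Q)\to(S',Q')$ form finitely many orbits under precomposition by homeomorphisms fixing $Q$ pointwise.
\item If $h\in\Mod(S,Q)$ and $u\circ h\simeq u$, then $h=1$.
\item Given covers $u,w$, there are finitely many covers $v$ up to $\simeq$ with $u\circ v\simeq w$.
\item The self-covers of $(S,Q)$ of degree at least two that are equivalent to marked rational maps form finitely many pure classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are finitely many monodromy representations, and for each of them finitely many injections of $Q$ into the preimage of $Q'$.

(2) The class $h$ is represented by a deck transformation of $u$. This is conformal for a complex structure pulled back by $u$, and it fixes three points. So it is the identity.

(3) After changing $v$ within its class we have $u\circ v=w$, and $w$ has at most $\deg u$ lifts through $u$.

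(4) This is well known; compare \cite{census}. Fix the degree and the induced map $\rho:Q\to Q$. Consider the pairs $(R,z)$ where $R$ is rational of that degree, $z:Q\to\rs$ is injective, $R\circ z=z\circ\rho$, and $z(Q)$ contains the critical values of $R$. They form a constructible set, which has finitely many path components. Along a path, the motion of $z(Q)$ extends to an isotopy of $\rs$. Its lift through the maps $R$ induces the same motion of $z(Q)$. Hence the pure class is constant along the path.
\end{proof}

\subsection{Tiles}

Let $f$ be expanding; then $\#P\geq 3$. The points of $P$ cut $C$ into \emph{edges}. A set \emph{joins opposite sides} of $C$ if it meets two disjoint edges, or all three edges when $\#P=3$. The diameters of such sets are bounded away from zero. Let $D_n$ be the least number of $n$-tiles whose union is connected and joins opposite sides. Then $\Lambda_0(f)=\lim D_n^{1/n}$ exists, does not depend on $C$, and is a conjugacy invariant \cite[Chapter 16]{BM}. The map $f^n$ sends each $n$-tile homeomorphically onto a $0$-tile. We use three further results of Bonk and Meyer.

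\begin{itemize}
\item[(E1)] Equivalent expanding Thurston maps are topologically conjugate \cite[Theorem 11.1]{BM}.

\item[(E2)] Let $1<\Lambda<\Lambda_0(f)$. There are a metric $\varrho$ inducing the topology of $S^2$ and constants $K,\delta>0$ such that every connected set $Y$ with $\diam f^n(Y)<\delta$ satisfies $\diam Y\leq K\Lambda^{-n}$. Indeed, take a visual metric with expansion factor $\Lambda$ \cite[Theorem 16.3, Proposition 8.4]{BM}, and note that $Y$ lies in a union of $n$-tiles with a common vertex \cite[\S\S 5.6--5.7]{BM}.

\item[(E3)] Given $P\subset C$ and a metric on $S^2$, there is $\varepsilon_0>0$ with the following property. If $G$ is an expanding Thurston map with postcritical set $P$ whose $1$-tiles have diameter less than $\varepsilon_0$, then $G$ has an invariant curve. Indeed, by \cite[Lemma 11.17]{BM} the graph $G^{-1}(C)$ contains a Jordan curve $C'$, isotopic to $C$ relative to $P$, such that no $1$-tile joins opposite sides of $C'$. Then \cite[Theorem 15.4]{BM} applies.
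\end{itemize}

\subsection{Curves and twists}

A simple closed curve in $S^2-P$ is \emph{essential} if it has at least two points of $P$ on each side. A \emph{multicurve} $\Gamma$ is a set of disjoint, pairwise nonhomotopic essential curves, considered up to homotopy. It is \emph{invariant} if every essential component of $f^{-1}(\Gamma)$ is homotopic to an element of $\Gamma$, and \emph{completely invariant} if in addition every element of $\Gamma$ arises in this way. Its \emph{Thurston matrix} is
\[ M_{\gamma\gamma'}=\sum_{\alpha}\frac{1}{\deg(f:\alpha\to\gamma')}, \]
where $\alpha$ ranges over the components of $f^{-1}(\gamma')$ homotopic to $\gamma$. A \emph{Levy cycle} is a cyclic sequence of curves of a multicurve, each homotopic to a degree one preimage of the next. An expanding map has none \cite[Proposition 2.1]{HP}, since by (E2) the degree one preimages of a fixed curve under $f^n$ have diameters tending to zero.

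Consider a closed annulus with oriented coordinates $(\theta,r)\in\R/\Z\times[-1,2]$. The \emph{standard twist} with exponent $a\in\Z$ is given by $(\theta,r)\mapsto(\theta+ar,r)$ on the \emph{middle part} $0\leq r\leq 1$, and by the identity elsewhere. Fix disjoint annuli $A_\gamma\subset S^2-P$ around the curves of an invariant multicurve $\Gamma$. We take $T^v$ to be the product of the standard twists on the $A_\gamma$ with exponents $v_\gamma$. Thus $v\mapsto T^v$ is a homomorphism into the group of homeomorphisms.

A component of $f^{-1}(A_\gamma)$ of degree $e$ has coordinates in which $f(\theta,r)=(e\theta,r)$. So if $v\in d!\,\Z^\Gamma$, then $T^v$ lifts to the product of the standard twists with exponents $v_\gamma/e$ on these components. Twists about inessential curves are isotopic to the identity, whence
\begin{equation}\label{eq:lift}
T^v\circ f\simeq f\circ T^{Mv}\qquad (v\in d!\,\Z^\Gamma).
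\end{equation}
Note also that $\Gamma$ is invariant under every map $f\circ T^v$, $v\in\Z^\Gamma$, with the same matrix $M$.

Put $s=\#\Gamma$, and let $\|\cdot\|$ be the maximum norm. On $E$ we have $(M-1)^s=0$, so $M^j=\sum_{i<s}\binom{j}{i}(M-1)^i$ for all $j\in\Z$. It follows that $L$ is a lattice of full rank in $E$, that $ML=L$, and that
\begin{equation}\label{eq:poly}
\|M^jv\|\leq K(1+|j|)^s\|v\|\qquad (v\in E,\ j\in\Z).
\end{equation}

\subsection{Decompositions}\label{sec:decomp}

We refer to \cite{P2,S1} for the following construction. Let $\Gamma$ be completely invariant, and let $U_i$ be the components of $S^2-\Gamma$. Collapsing each boundary curve of $U_i$ to a point, called a \emph{node}, gives a sphere $S_i$. It is marked by the set $Q_i$ consisting of the nodes and of $P\cap U_i$.

The curves of $\Gamma$ induce distinct partitions of $P$. So the stabilizer $\Mod_\Gamma$ of $\Gamma$ in $\Mod(S^2,P)$ fixes each curve and each $U_i$. There is an exact sequence
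\begin{equation}\label{eq:exact}
1\longrightarrow\Z^\Gamma\longrightarrow\Mod_\Gamma\longrightarrow\prod_i\Mod(S_i,Q_i)\longrightarrow 1,
\end{equation}
with maps $v\mapsto T^v$ and $h\mapsto(h_i)$; see \cite[\S 3.6]{FM}.

Exactly one component of $S^2-f^{-1}(\Gamma)$ is, up to isotopy, obtained from $U_i$ by removing disks that contain at most one point of $P$ each. The map $f$ sends it onto some $U_{i^+}$. Collapsing boundary curves yields a cover
\[ f_{[i]}:(S_i,Q_i)\to(S_{i^+},Q_{i^+}), \]
well defined up to $\simeq$. We call these covers the \emph{pieces} of $f$. The pieces of an iterate are the compositions of the pieces, and
\[ (h\circ f\circ k)_{[i]}\simeq h_{i^+}\circ f_{[i]}\circ k_i\qquad(h,k\in\Mod_\Gamma). \]
If $i$ is periodic under $i\mapsto i^+$, composing the pieces around its cycle gives the \emph{return map} $R_i:S_i\to S_i$.

Suppose now that $f$ has hyperbolic orbifold. Let $\sigma_f$ be the pullback map on the Teichm\"uller space of $(S^2,P)$. The canonical obstruction $\Gamma_f$ is the set of essential curves whose hyperbolic length at $\sigma_f^j(\tau)$ tends to zero as $j\to\infty$. We need the following known results.

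\begin{itemize}
\item[(C1)] The set $\Gamma_f$ is independent of $\tau$ and is a completely invariant multicurve. The lengths of all other essential curves are bounded below along the orbit. It is empty if and only if $f$ is equivalent to a rational map \cite{P1,S1}.

\item[(C2)] A return map of the decomposition along $\Gamma_f$ is a homeomorphism, or has orbifold of signature $(2,2,2,2)$, or has no Thurston obstruction as a marked map \cite{S1,S2}; see also \cite[Theorem 3.17]{SY}.

\item[(C3)] If a marked Thurston map does not have signature $(2,2,2,2)$ and has no Thurston obstruction, then it is equivalent to a marked rational map. Its pullback map then has a fixed point that attracts every orbit \cite{DH,BCT}.
\end{itemize}

For expanding maps, the exceptional cases of (C2) do not occur.

\begin{lemma}\label{lemma:return}
Let $f$ be expanding with hyperbolic orbifold, and decompose it along $\Gamma_f$. Then each return map $R_i$ has degree at least two and is equivalent to a marked rational map. If $h\in\Mod(S_i,Q_i)$ satisfies $h\circ R_i^n\simeq R_i^n\circ h$ for some $n\geq 1$, then $h=1$.
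\end{lemma}

\begin{proof}
If $\Gamma_f=\emptyset$, the only return map is $f$, and (C3) applies to it by (C1). Otherwise $S_i$ has nodes. The pieces send nodes to nodes, and the local degree at a node is the degree of $f$ on a preimage curve in the corresponding homotopy class. Some node is periodic under $R_i$. Since $f$ has no Levy cycle, the cycle of this node contains a critical point. So $R_i$ is not a homeomorphism, and its orbifold has a point of infinite weight. By (C2), the hypotheses of (C3) hold.

In either case, $\sigma_{R_i}^n$ has a unique fixed point, which $h$ must fix. Then $h$ is represented by a conformal map fixing $Q_i$ pointwise, and so $h=1$.
\end{proof}

\section{Realization of twists}\label{sec:twist}

In this section $f$ is expanding and $\Gamma$ is any invariant multicurve. Fix a Jordan curve $C\supset P$, a number $1<\Lambda<\Lambda_0(f)$, and a metric $\varrho$ as in (E2). The letter $K$ denotes constants that may depend on these data and on the annuli $A_\gamma$, but not on $v$, $m$, $n$ or $k$. Theorem \ref{thm:twist} will follow from

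\begin{prop}\label{prop:realize}
There are homeomorphisms $t_v$ of $S^2$, for $v\in L$, such that
\begin{enumerate}
\item $t_v$ is isotopic to $T^v$ relative to $P$;
\item $t_v\circ t_w=t_{v+w}$ and $t_v\circ f=f\circ t_{Mv}$;
\item $\diam t_v(X)\leq K(1+\|v\|)\,n^s\Lambda^{-n}$ for every $n\geq 1$ and every $n$-tile $X$ of $f$.
\end{enumerate}
\end{prop}

We construct $t_v$ by the standard method of lifting isotopies and passing to the limit \cite[Chapter 11]{BM}. Convergence comes from the fact that inverse branches of $f$ contract homotopy classes of paths, as in \cite[\S 7]{HP}. The point here is to keep track of the dependence on $v$.

\subsection{Lengths of paths}

There are two families of disjoint annuli to consider: the $A_\gamma$, and the components of their preimages. Choose $0<\varepsilon<\delta$ so small that if a connected set of diameter less than $\varepsilon$ meets the middle part of one of these annuli, then it lies in that annulus and its $\theta$-coordinate stays in an arc of length $1/2$.

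For a path $\beta$ in $S^2-P$, let $|\beta|$ be the least $\ell\geq 1$ such that $\beta$ is homotopic in $S^2-P$, relative to its endpoints, to a concatenation of $\ell$ paths of diameter less than $\varepsilon$.

\begin{lemma}\label{lemma:paths}
\begin{enumerate}
\item The endpoints of any lift of $\beta$ under $f^n$ are at distance at most $K|\beta|\Lambda^{-n}$.
\item If $X$ is a $0$-tile, any two points of $X-P$ are joined in $X-P$ by a path $\beta$ with $|\beta|\leq K$. The same holds with $S^2$ in place of $X$.
\item If $h$ is a product of standard twists on one of the two families of annuli, with exponents at most $V$ in absolute value, then $|h\circ\beta|\leq K(1+V)|\beta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Homotopies in $S^2-P$ lift under $f^n$. Apply (E2) to the lift of each of the $|\beta|$ small paths.

(2) The tile $X$ is the image of the closed unit disk under a uniformly continuous homeomorphism. Take images of chords. For $S^2$, pass through a point of $C-P$.

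(3) We may assume $\diam\beta<\varepsilon$. If $\beta$ misses the middle parts, then $h\circ\beta=\beta$. Otherwise $\beta$ lies in one annulus, and the total change of $\theta$ along $h\circ\beta$ is at most $V+1/2$ in absolute value. So $h\circ\beta$ is homotopic in that annulus to a coordinate segment of Euclidean length at most $V+4$. By uniform continuity of the coordinates, this segment is a concatenation of at most $K(1+V)$ paths of diameter less than $\varepsilon$.
\end{proof}

\subsection{Lifting}

Let $h$ be a homeomorphism isotopic to $T^v$ relative to $P$, with $v\in L$. Lifting the isotopy, starting from the lift of $T^v$ described before \eqref{eq:lift}, we obtain a homeomorphism $\LLL h$ fixing $P$ pointwise with
\[ f\circ\LLL h=h\circ f. \]
It is isotopic to $T^{Mv}$. It is the only such lift, because a deck transformation fixing $P$ is the identity. Hence $\LLL$ respects composition and carries isotopies to isotopies. Since $ML=L$, it can be iterated.

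\begin{lemma}\label{lemma:tracks}
Let $w\in L$, and let $(h_\tau)_{0\leq\tau\leq 1}$ be an isotopy relative to $P$ from $T^w$ to $\LLL T^{M^{-1}w}$. For every $x\in S^2-P$, the track $\eta_x:\tau\mapsto h_\tau(x)$ satisfies $|\eta_x|\leq K(1+\|w\|)$.
\end{lemma}

\begin{proof}
The isotopy fixes $P$. So there is a point $x_0\notin P$, close to $P$, whose track has diameter less than $\varepsilon$. Join $x_0$ to $x$ by a path $\beta$ with $|\beta|\leq K$. The paths $h_\tau\circ\beta$ provide a homotopy in $S^2-P$ from $\eta_x$ to the path that traverses $h_0\circ\beta$ backwards, then $\eta_{x_0}$, then $h_1\circ\beta$. Both $h_0$ and $h_1$ are products of standard twists with exponents at most $K\|w\|$. Now apply Lemma \ref{lemma:paths}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
For $k\geq 0$ put
\[ t_v^{(k)}=\LLL^k\,T^{M^{-k}v}. \]
This homeomorphism is isotopic to $T^v$, and
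\begin{equation}\label{eq:relations}
t^{(k)}_v\circ t^{(k)}_w=t^{(k)}_{v+w},\qquad t_v^{(k)}\circ f=f\circ t_{Mv}^{(k+1)},\qquad f^k\circ t_v^{(k)}=T^{M^{-k}v}\circ f^k.
\end{equation}
Take an isotopy as in Lemma \ref{lemma:tracks} with $w=M^{-k}v$, and apply $\LLL^k$. The result is an isotopy from $t_v^{(k)}$ to $t_v^{(k+1)}$. Its track at a point $x\notin f^{-k}(P)$ is a lift of $\eta_{f^k(x)}$ under $f^k$. By Lemmas \ref{lemma:paths}(1) and \ref{lemma:tracks}, by \eqref{eq:poly}, and by continuity,
\begin{equation}\label{eq:cauchy}
\sup_{x\in S^2}\varrho\bigl(t_v^{(k)}(x),t_v^{(k+1)}(x)\bigr)\leq K(1+\|v\|)(1+k)^s\Lambda^{-k}.
\end{equation}
So $t_v^{(k)}$ converges uniformly to a continuous map $t_v$, which does not depend on the choice of $\Lambda$. The first two relations in \eqref{eq:relations} pass to the limit and give (2). In particular $t_v$ is a homeomorphism, with inverse $t_{-v}$. Isotopy classes are closed in the group of homeomorphisms fixing $P$, which gives (1).

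Let $X$ be an $n$-tile, and let $x,y\in X-f^{-n}(P)$. By Lemma \ref{lemma:paths}(2), these points are joined in $X$ by a lift $\tilde\beta$ of a path $\beta$ with $|\beta|\leq K$. By the third relation in \eqref{eq:relations}, the path $t_v^{(n)}\circ\tilde\beta$ is a lift of $T^{M^{-n}v}\circ\beta$. Parts (1) and (3) of Lemma \ref{lemma:paths}, with \eqref{eq:poly}, yield
\[ \diam t_v^{(n)}(X)\leq K(1+\|v\|)\,n^s\Lambda^{-n}. \]
Summing \eqref{eq:cauchy} over $k\geq n$ gives a bound of the same form for the uniform distance from $t_v^{(n)}$ to $t_v$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Put $f_m=f\circ t_m$. Since $t_m$ fixes $P$ pointwise, $f_m$ is a Thurston map with the same postcritical set and ramification portrait as $f$. By induction,
\begin{equation}\label{eq:iterates}
f_m^n=f^n\circ t_{m_n},\qquad\mbox{where } m_n=(1+M+\dots+M^{n-1})m.
\end{equation}
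Moreover $f\circ t_{m_{n+1}}=t_{m_n}\circ f_m$. So the maps $t_{m_n}$ form an isomorphism between the towers of coverings $(f_m^n)$ and $(f^n)$ over $S^2-P$. The monodromy actions on the two trees of preimages are therefore conjugate, and the iterated monodromy groups agree.

By \eqref{eq:iterates}, the $n$-tiles of $f_m$ are the sets $t_{-m_n}(X)$, where $X$ is an $n$-tile of $f$. By \eqref{eq:poly} we have $\|m_n\|\leq Kn^{s+1}\|m\|$. So these tiles have diameter at most
\begin{equation}\label{eq:mesh}
K(1+\|m\|)\,n^{2s+1}\Lambda^{-n}.
\end{equation}
Hence $f_m$ is expanding. Since sets joining opposite sides have diameter bounded below, \eqref{eq:mesh} also gives $\Lambda_0(f_m)\geq\Lambda$. As $\Lambda<\Lambda_0(f)$ was arbitrary, $\Lambda_0(f_m)\geq\Lambda_0(f)$.

Apply this conclusion to the expanding map $f_m$, which has the same lattice $L$, and to the vector $-m$. The resulting expanding map is isotopic to $f$, hence conjugate to $f$ by (E1). Therefore $\Lambda_0(f)\geq\Lambda_0(f_m)$.

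Finally, let $1<\Lambda'<\Lambda$. The quantity \eqref{eq:mesh} is at most $K'(1+\|m\|)(\Lambda')^{-n}$, with $K'$ independent of $m$ and $n$. By (E3), applied to $G=f_m^n$,
\[ N(f_m)\leq\frac{\log(1+\|m\|)}{\log\Lambda'}+O(1). \]
Since $\Lambda'$ can be taken arbitrarily close to $\Lambda_0(f)$, the proof is complete.
\end{proof}

\section{Quotients of torus maps}\label{sec:torus}

A Thurston map with parabolic orbifold and at least four postcritical points has signature $(2,2,2,2)$. It is equivalent to the map $f_{A,b}$ of $S^2=(\R^2/\Z^2)/\pm1$ induced by $x\mapsto Ax+b$, where $A$ is an integer matrix of determinant $d$ and $b\in\frac12\Z^2/\Z^2$ \cite{DH,SY}. The postcritical set is the image of $\frac12\Z^2$. We write
\[ J(k,j)=\begin{pmatrix}k&j\\0&k\end{pmatrix}. \]

\begin{prop}\label{prop:torusfamilies}
The expanding maps of degree $d$ with signature $(2,2,2,2)$ form finitely many twist families. The resonant ones are conjugate to maps $f_{J(k,j),b}$ with $k^2=d$. The twist family of such a map consists, up to conjugacy, of the maps $f_{J(k,j+2km),b}$ with $m\in d!\,\Z$.
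\end{prop}

\begin{proof}
Suppose $f_{A,b}$ is equivalent to an expanding map $f$. By Ha\"issinsky and Pilgrim \cite[Theorem 1.3]{HP}, the virtual endomorphism of the orbifold fundamental group is contracting. On the subgroup of translations, this virtual endomorphism is $\pm A^{-1}:A\Z^2\to\Z^2$. So both eigenvalues of $A$ have modulus greater than one. Hence $f_{A,b}$ is itself expanding, and it is conjugate to $f$ by (E1). Also $|\operatorname{tr}A|\leq d+1$.

The integer matrices with a given characteristic polynomial of nonzero discriminant form finitely many $SL_2(\Z)$-conjugacy classes. This is the finiteness of the number of classes of binary quadratic forms of given nonzero discriminant. So there are finitely many classes of maps with distinct eigenvalues.

If the eigenvalues coincide, they equal an integer $k$, and $A$ is conjugate in $SL_2(\Z)$ to some $J(k,j)$. The image $\gamma$ of the line $y=1/4$ has $|k|$ preimages, each homotopic to $\gamma$ and of degree $|k|$. So $M=(1)$ and $L=d!\,\Z$. The matrix $J(1,2)$ induces the Dehn twist about $\gamma$ or its inverse, and $J(k,j)J(1,2m)=J(k,j+2km)$. This identifies the twist family. Finitely many choices of $k$, $b$ and $j$ modulo $2k\cdot d!$ cover all cases.
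\end{proof}

\begin{prop}\label{prop:lower}
Let $f=f_{J(k,j),b}$ with $|k|\geq 2$. If $f^n$ has an invariant curve, then $n|j|\leq 2|k|^{n+1}$.
\end{prop}

\begin{proof}
Put $F=f^n$, $A=J(k,j)$ and $D=\deg F=k^{2n}$. Let $C$ be an invariant curve of $F$. The preimage in the torus of an edge of $C$ is a simple closed curve. The curves over two adjacent edges meet in one point and cross there, so their homology classes form a basis of $\Z^2$. Hence there is an edge $e$ whose preimage $\tilde e$ has class $u=(u_1,u_2)$ with $u_2\neq 0$.

The set $F^{-1}(C)$ is a graph with vertex set $F^{-1}(P)$, and exactly $D$ of its edges lie over $e$. Since $C\subset F^{-1}(C)$, the arc $e$ is an edge path in this graph. Let $\alpha$ be the boundary of a thin regular neighborhood of $e$. We may choose it to avoid the vertices and to meet each edge of the graph at most twice. Then $\alpha$ meets $F^{-1}(e)$ in at most $2D$ points.

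The curve $\alpha$ lifts homeomorphically to a closed curve in the torus of class $\pm u$. The image of this lift under the affine map inducing $F$ has class $\pm A^nu$, and it meets $\tilde e$ for at most $2D$ parameter values. Comparing with the algebraic intersection number, and using $A^n=J(k^n,njk^{n-1})$, we get
\[ 2k^{2n}\geq|\det(A^nu,u)|=n|j|\,|k|^{n-1}u_2^2\geq n|j|\,|k|^{n-1}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
We have $g_j=f_{J(2,j),0}$. Let $C$ be the image of the boundary of $[0,\frac12]^2$. For fixed $j$, the $n$-tiles are images of parallelograms of diameter $O(n2^{-n})$, and $2^n$ of them cover the image of $[0,\frac12]\times\{0\}$. So $g_j$ is expanding and $\Lambda_0(g_j)=2$. The lower bound is Proposition \ref{prop:lower} with $k=2$. The upper bound follows from Theorem \ref{thm:twist}, applied to each of the finitely many twist families of Proposition \ref{prop:torusfamilies}.
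\end{proof}

\section{Finiteness of twist families}\label{sec:families}

\begin{proof}[Proof of Theorem \ref{thm:finite}(1)]
If $p=3$, then $\Mod(S^2,P)$ is trivial, and $\EEE(d,3)$ is finite by Lemma \ref{lemma:covers}(1) and (E1). By Proposition \ref{prop:torusfamilies}, it remains to treat maps with hyperbolic orbifold.

There are finitely many pairs $(P,\Gamma)$ up to homeomorphism. Fix one, and consider the expanding maps $f$ of degree $d$ with $P_f=P$ and $\Gamma_f=\Gamma$. We may also fix the function $i\mapsto i^+$ of \S\ref{sec:decomp}, for which there are finitely many choices. Choose a \emph{base index} in each of its cycles.
\gap

\noindent{\bf Normalizing the pieces.} We claim that after conjugating $f$, its pieces belong to a finite list that does not depend on $f$. By \eqref{eq:exact}, any tuple $(k_i)$ comes from some $k\in\Mod_\Gamma$. Conjugation by $k$ replaces $f_{[i]}$ by $k_{i^+}^{-1}\circ f_{[i]}\circ k_i$.

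For a base index $i$, the return map $R_i$ has degree at most $d^p$. By Lemmas \ref{lemma:return} and \ref{lemma:covers}(4), we can choose $k_i$ so that $k_i^{-1}\circ R_i\circ k_i$ lies in a finite list. We treat the other indices in increasing order of the number of steps they need to reach a base index. When we come to $i$, the class $k_{i^+}$ is already chosen. By Lemma \ref{lemma:covers}(1), we can choose $k_i$ so that the new piece lies in a finite list.

After this conjugation, for a base index $i$ we have $R_i\simeq u\circ f_{[i]}$, where $u$ is the composition of the other pieces in the cycle. Both $R_i$ and $u$ lie in finite lists. By Lemma \ref{lemma:covers}(3), so does $f_{[i]}$. This proves the claim.
\gap

\noindent{\bf Reassembling the map.} Put two normalized maps in the same batch if they have the same pieces and lie in the same orbit under precomposition by homeomorphisms fixing $P$. There are finitely many batches, by the claim and Lemma \ref{lemma:covers}(1).

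Let $f,f'$ belong to one batch, with $f'\simeq f\circ h$. The essential components of both $f^{-1}(\Gamma)$ and $(f')^{-1}(\Gamma)$ represent exactly the classes in $\Gamma$. So $h\in\Mod_\Gamma$. Then $f_{[i]}\circ h_i\simeq f'_{[i]}\simeq f_{[i]}$, and $h_i=1$ by Lemma \ref{lemma:covers}(2). By \eqref{eq:exact}, every map in the batch of $f$ is $\simeq f\circ T^v$ for some $v\in\Z^\Gamma$.
\gap

\noindent{\bf Reducing the twist.} For $w\in d!\,\Z^\Gamma$, relation \eqref{eq:lift} gives
\begin{equation}\label{eq:conj}
T^{-w}\circ(f\circ T^v)\circ T^w\simeq f\circ T^{v+(1-M)w}.
\end{equation}
We have $\Q^\Gamma=E\oplus E'$, where $E'$ is $M$-invariant and $1-M$ is invertible on $E'$. So the subgroup
\[ H=L+(1-M)\,d!\,\Z^\Gamma \]
has finite index in $\Z^\Gamma$. For each coset of $H$ that occurs in the batch, choose one map $f'\simeq f\circ T^{v'}$ of the batch with $v'$ in that coset. If $f''\simeq f\circ T^{v''}$ is another, write $v''=v'+m+(1-M)w$ with $m\in L$ and $w\in d!\,\Z^\Gamma$. By \eqref{eq:conj}, the map $f''$ is equivalent to $f'\circ T^m$. By Theorem \ref{thm:twist} and (E1), it is conjugate to $f'_m$. So each batch lies in finitely many twist families.
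\end{proof}

\section{Rigidity of iterates}\label{sec:rigid}

The next result says that passing to an iterate cannot hide an essential twist.

\begin{prop}\label{prop:rigid}
Let $f$ be expanding with hyperbolic orbifold, let $\{f_m\}$ be its twist family, and let $n\geq 1$.
\begin{enumerate}
\item The canonical obstruction of $f_m^n$ is $\Gamma=\Gamma_f$.
\item If $f_m^n$ and $f_{m'}^n$ are purely equivalent, then $m'-m\in(M-1)E$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:iterates}, the points $\sigma_{f_m}^{nj}(\tau)$ and $\sigma_f^{nj}(\tau)$ differ by a product of twists about $\Gamma$. So a curve that belongs to $\Gamma$, or is disjoint from it, has the same length at both points. By (C1), this length tends to zero exactly when the curve belongs to $\Gamma$. The length of a curve crossing $\Gamma$ tends to infinity, by the collar lemma.

(2) Suppose $h\circ f_m^n\simeq f_{m'}^n\circ h$ with $h\in\Mod(S^2,P)$. Equivalences preserve canonical obstructions, so $h\in\Mod_\Gamma$ by (1). Put $F=f^n$. By \eqref{eq:iterates}, both $f_m^n$ and $f_{m'}^n$ have the same pieces as $F$. So if $F_{[i]}$ maps $S_i$ to $S_{i'}$, then
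\[ h_{i'}\circ F_{[i]}\simeq F_{[i]}\circ h_i. \]
If $i$ is periodic, iterating this relation shows that $h_i$ commutes with $R_i^n$ up to $\simeq$. So $h_i=1$ by Lemma \ref{lemma:return}. If $h_{i'}=1$, then $h_i=1$ by Lemma \ref{lemma:covers}(2). Every index is eventually periodic, so all the $h_i$ are trivial, and $h=T^w$ for some $w\in\Z^\Gamma$.

Put $B=1+M+\dots+M^{n-1}$. Using \eqref{eq:iterates} again, our hypothesis becomes
\[ T^w\circ F\simeq F\circ T^{w+B(m'-m)}. \]
Applying this $q=(d!)^n$ times gives $T^{qw}\circ F\simeq F\circ T^{qw+qB(m'-m)}$. On the other hand, $d!\,M$ is an integer matrix, so \eqref{eq:lift} can be applied $n$ times to give $T^{qw}\circ F\simeq F\circ T^{qM^nw}$. By Lemma \ref{lemma:covers}(2) and \eqref{eq:exact}, the two exponents agree:
\[ B(m'-m)=(M^n-1)w=B(M-1)w. \]
Project this equation to $E$ along $E'$. The only eigenvalue of $B$ on $E$ is $n$, so $B$ is invertible there. Hence $m'-m\in(M-1)E$.
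\end{proof}

\begin{lemma}\label{lemma:fewcurves}
The Thurston maps of degree $D$ with $p\geq 3$ postcritical points that have an invariant curve form finitely many equivalence classes.
\end{lemma}

\begin{proof}
After conjugation we may fix $P$ and the invariant curve $C$. By Lemma \ref{lemma:covers}(1), each such map has the form $G\circ h$, where $G$ belongs to a finite list and $h$ is a homeomorphism fixing $P$ pointwise. Invariance means that $h(C)$ lies in the finite graph $G^{-1}(C)$. This leaves finitely many possibilities for $h(C)$. A homeomorphism that preserves $C$ and fixes $P$ preserves each edge and each side of $C$, so it is isotopic to the identity relative to $P$. Thus $h(C)$ determines the class of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(2)]
By part (1) of the theorem, it suffices to fix a twist family $\{f_m\}$ and an integer $n$, and to show that the maps $f_m$ for which $f_m^n$ has an invariant curve form finitely many conjugacy classes. This is trivial if $L=0$. For signature $(2,2,2,2)$ it follows from Propositions \ref{prop:torusfamilies} and \ref{prop:lower}.

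So suppose the orbifold is hyperbolic. By Lemma \ref{lemma:fewcurves}, the iterates $f_m^n$ in question form finitely many pure classes. By Proposition \ref{prop:rigid}, the vectors $m$ lie in finitely many cosets of $L\cap(M-1)E$. This group contains $(M-1)L$ with finite index. Finally, if $m'-m\in(M-1)L$, then $f_m$ and $f_{m'}$ are conjugate, by \eqref{eq:conj} and (E1).
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Propositions \ref{prop:torusfamilies} and \ref{prop:rigid}(1), every member of the twist family of a resonant map is resonant. The twist family of a nonresonant map has a single member, since $L=0$. So by Theorem \ref{thm:finite}(1) there are finitely many nonresonant classes in $\EEE(d,p)$. Take $N_0(d,p)$ to be an upper bound for $N$ on these.

(2) Let $f$ be resonant. By Theorem \ref{thm:twist}, all members of its twist family share with $f$ the invariants listed. If the signature is $(2,2,2,2)$, then $n(f_m)$ is unbounded by Propositions \ref{prop:torusfamilies} and \ref{prop:lower}.

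Otherwise the orbifold is hyperbolic. Since $E\neq 0$ and $M-1$ is nilpotent on $E$, there is a vector $m\in L$ outside $(M-1)E$. By Proposition \ref{prop:rigid} with $n=1$, no two of the maps $f_{jm}$, $j\geq 1$, are purely equivalent. So each conjugacy class contains only finitely many of them. By Theorem \ref{thm:finite}(2), $n(f_{jm})\to\infty$ as $j\to\infty$.
\end{proof}

\noindent{\bf An example.} Start with the Latt\`es map $f_{J(3,0),0}$, which subdivides each face of the square pillow into nine squares. Cut along a horizontal side of the central square of one face, and insert a copy of the pillow slit along the image edge. This is the blowing up of an arc \cite{PT}; see \cite{BHI} for its effect on obstructions. We obtain a Thurston map of degree $10$ with the same four postcritical points, none of them critical. The rim of the pillow is invariant and no $1$-tile joins its opposite sides. So the map is equivalent to an expanding map $f$ \cite[Theorem 14.2]{BM}.

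The ends of the cut have local degree $3$, so the orbifold is hyperbolic. The horizontal curve $\gamma$ has three essential preimages, each homotopic to $\gamma$ and of degree $3$, and one inessential preimage. Thus $\{\gamma\}$ is an obstruction with matrix $(1)$, and $\Gamma_f\neq\emptyset$. By the Gr\"otzsch inequality, the length of $\gamma$ stays bounded along an orbit of $\sigma_f$. Every other essential curve crosses $\gamma$, so its length stays bounded below. Therefore $\Gamma_f=\{\gamma\}$, and $f$ is resonant.

\begin{thebibliography}{99}

\bibitem{BD} L. Bartholdi and D. Dudko, \emph{Algorithmic aspects of branched coverings II/V: sphere bisets and decidability of Thurston equivalence}, Invent. Math. 223 (2021).

\bibitem{BHI} M. Bonk, M. Hlushchanka and A. Iseli, \emph{Eliminating Thurston obstructions and controlling dynamics on curves}, arXiv:2105.06938.

\bibitem{BM} M. Bonk and D. Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

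\bibitem{census} E. Brezin, R. Byrne, J. Levy, K. Pilgrim and K. Plummer, \emph{A census of rational maps}, Conform. Geom. Dyn. 4 (2000).

\bibitem{BCT} X. Buff, G. Cui and Tan Lei, \emph{Teichm\"uller spaces and holomorphic dynamics}, in Handbook of Teichm\"uller theory IV, Eur. Math. Soc., 2014.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Constructing subdivision rules from rational maps}, Conform. Geom. Dyn. 11 (2007).

\bibitem{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{GHMZ} Y. Gao, P. Ha\"issinsky, D. Meyer and J. Zeng, \emph{Invariant Jordan curves of Sierpi\'nski carpet rational maps}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem{HP} P. Ha\"issinsky and K. M. Pilgrim, \emph{An algebraic characterization of expanding Thurston maps}, J. Mod. Dyn. 6 (2012).

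\bibitem{KPS} S. Koch, K. M. Pilgrim and N. Selinger, \emph{Pullback invariants of Thurston maps}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{P1} K. M. Pilgrim, \emph{Canonical Thurston obstructions}, Adv. Math. 158 (2001).

\bibitem{P2} K. M. Pilgrim, \emph{Combinations of complex dynamical systems}, Lecture Notes in Math. 1827, Springer, 2003.

\bibitem{PT} K. M. Pilgrim and Tan Lei, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem{S1} N. Selinger, \emph{Thurston's pullback map on the augmented Teichm\"uller space and applications}, Invent. Math. 189 (2012).

\bibitem{S2} N. Selinger, \emph{Topological characterization of canonical Thurston obstructions}, J. Mod. Dyn. 7 (2013).

\bibitem{SY} N. Selinger and M. Yampolsky, \emph{Constructive geometrization of Thurston maps and decidability of Thurston equivalence}, Arnold Math. J. 1 (2015); numbering as in arXiv:1310.1492.

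\end{thebibliography}

\end{document}
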